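\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,1}_0(\Omega)}
\newcommand{\Lz}{\mathrm{Lip}^1_0(\Omega,\rho)}
\newcommand{\rO}{r_\Omega}
\newcommand{\ps}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\conv}{co}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of a sharp uniqueness criterion]
{A short proof of the sharp uniqueness criterion for variational problems solved by a distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-convex minimum problems, uniqueness, Minkowski distance, singular set, Poincar\'e inequality}
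\subjclass[2020]{Primary 49J10}

\begin{abstract}
Let $J(u)=\int_\Omega[h(Du)-fu]\,dx$, where $\Omega$ is a bounded $C^2$ domain, $f\geq0$, and $h$ need be neither convex nor coercive. Crasta and Malusa proved that, under a growth condition on $h$, a Minkowski distance from $\partial\Omega$ minimizes $J$ in $W^{1,1}_0(\Omega)$, and that it is the only minimizer exactly when its singular set lies in the support of $f$. We give a short self-contained proof, which uses neither transport densities nor the regularity theory of the cut locus. The same argument gives a necessary and sufficient condition for uniqueness when $fu$ is replaced by a nonlinear term $g(x,u)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a nonempty, bounded, connected open set of class $C^2$, and let $f\in L^\infty(\Omega)$ be non-negative. Our subject is the uniqueness of solutions to
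\begin{equation}\label{f:J}
\min_{u\in\W}J(u),\qquad J(u):=\int_\Omega[h(Du)-fu]\,dx .
\end{equation}
Writing $Z:=\{\xi\in\R^n;\ h(\xi)=0\}$ and $K:=\conv Z$, we require that
\begin{itemize}
\item[(H1)] $h\colon\R^n\to[0,+\infty]$ is Borel measurable;
\item[(H2)] $K$ is compact, $0$ lies in its interior, and $\partial K$ is a $C^2$ hypersurface whose principal curvatures are all positive.
\end{itemize}
The growth of $h$ is measured against the gauge function $\rho$ of $K$ by
\begin{equation}\label{f:Lambda}
\Lambda:=\sup\{\lambda\geq0;\ h(\xi)\geq\lambda(\rho(\xi)-1)\ \ \forall\xi\in\R^n\}\in[0,+\infty].
\end{equation}

The natural candidate for a minimizer is the Minkowski distance $d$ from $\partial\Omega$, the largest function that vanishes on $\partial\Omega$ and has gradient in $K$. Let $\Sigma$ be the set of points of $\Omega$ at which $d$ is not differentiable. Crasta and Malusa \cite[Theorem~4.1]{CM} proved that, if $\Lambda$ satisfies the lower bound (H3) of Section~\ref{s:exis}, then $d$ is the unique solution of \eqref{f:J} if and only if $\Sigma\subseteq\spt(f)$. Our purpose is to prove this theorem, under the same hypotheses, by a much shorter argument.

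The study of \eqref{f:J} goes back to Cellina \cite{Ce}, who treated convex planar domains with $f=1$ and $h$ radial. Non-convex domains were considered, for radial $h$, in \cite{CCCG}. In these papers, and in \cite{CM}, the minimality of $d$ is deduced from a transport density, that is, a solution $v_f\geq0$ of
\[
-\dive(v_f\,D\rho(Dd))=f .
\]
The construction of $v_f$ used in \cite{CM} comes from \cite{CMd} and rests on a detailed study of the cut locus $\overline\Sigma$. Uniqueness is then decided by building the smallest minimizer as an envelope of cones. This requires an analysis of the transport rays through $\spt(f)$ and of their endpoints, and the fact that every maximal ray ends in $\overline\Sigma$. For the gradient-constrained problem and the associated sandpile model, the theory was later extended to integrable sources \cite{CCS} and to non-smooth domains and non-zero boundary data \cite{CM12,CM15}. The last two papers again work with a minimal solution and a transport density, the latter obtained from a disintegration theorem of Bianchini.

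\smallskip
Our proof has three steps.
\begin{itemize}
\item[(a)] A weighted Poincar\'e inequality bounds $(u-d)^+$ in terms of $(\rho(Du)-1)^+$. It does not involve $f$, and it identifies all the minimizers of $J$.
\item[(b)] If $Du\in K$ and $0<\theta<1$, then $d-\theta u$ attains its maximum only on $\Sigma\cup\partial\Omega$. This gives uniqueness when $\Sigma\subseteq\spt(f)$.
\item[(c)] If $x_0\in\Sigma\setminus\spt(f)$, a single cone with vertex slightly below $(x_0,d(x_0))$ cuts a small dent in the graph of $d$. The dented function is a second minimizer.
\end{itemize}
Besides classical facts on convex bodies and Sobolev functions, we use only Rademacher's theorem and the area formula. No property of $\overline\Sigma$ is needed.

Each step has antecedents. Step (a) is a volume comparison along normal segments in the manner of Heintze and Karcher \cite{HK}; see \cite{HLMG} for the anisotropic setting and \cite{LLL,Ps} for related Hardy inequalities. The inequality could also be derived from the estimates on $v_f$ in \cite{CCCG,CM}, but we prove it directly. Multiplication by $\theta<1$ in (b) is a standard device for eikonal equations \cite{Is}. Step (c) resembles the bump construction in Perron's method \cite{IsP}, and the strict inequality behind it already appears in the proof of \cite[Proposition~4.4(v)]{CM}. What we contribute is the observation that these three steps suffice. We do not reprove the results of \cite{CM} on the smallest minimizer and on the Monge--Kantorovich system, which the uniqueness theorem turns out not to need.

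\smallskip
Section~\ref{s:prel} fixes the notation and proves an elementary lemma on $d$. Step (a) is carried out in Section~\ref{s:exis}, and steps (b) and (c) in Section~\ref{s:uni}. Section~\ref{s:ext} treats a nonlinear lower order term, for which \cite{CM} gives only a sufficient condition for uniqueness.

\section{Notation and preliminaries}\label{s:prel}

\subsection{Basic notation}
We write $\ps{\cdot}{\cdot}$ for the scalar product of $\R^n$, and $a^+:=\max\{a,0\}$. For $y\in\partial\Omega$, $\nu(y)$ is the inward unit normal and $T_y$ is the tangent space. The support $\spt(f)$ is the essential one: the smallest closed subset of $\overline\Omega$ outside which $f=0$ a.e. Functions in $\W$ are extended by zero to $\R^n$.

We use the area formula in the following form (apply \cite[Section~3.3]{EG} in local charts). If $\Phi$ is a $C^1$ map from an $n$-dimensional $C^1$ submanifold of a Euclidean space into $\R^n$, with Jacobian $\mathrm{Jac}\,\Phi\geq0$, then
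\begin{equation}\label{f:area}
\int_E(\varphi\circ\Phi)\,\mathrm{Jac}\,\Phi\;d\mathcal H^n=\int_{\R^n}\varphi(x)\,\#\big(E\cap\Phi^{-1}(x)\big)\,dx
\end{equation}
for every Borel set $E$ and every Borel function $\varphi\geq0$.

\subsection{Convex geometry}
The gauge functions of $K$ and of its polar body are
\[
\rho(\xi):=\inf\{t\geq0;\ \xi\in tK\},\qquad \rho^0(p):=\max_{\xi\in K}\ps{\xi}{p}.
\]
They are convex, positively $1$-homogeneous, positive away from $0$, and in general not even. They satisfy $\ps{\xi}{p}\leq\rho(\xi)\rho^0(p)$. Under (H2) the following facts are classical \cite[Sections~1.7 and~2.5]{Sch}. Both functions are $C^2$ in $\R^n\setminus\{0\}$, and for $\xi,p\neq0$
\begin{gather}
\rho^0(D\rho(\xi))=1,\qquad \rho(D\rho^0(p))=1,\label{f:unit}\\
D\rho^0(D\rho(\xi))=\frac{\xi}{\rho(\xi)},\qquad D\rho(D\rho^0(p))=\frac{p}{\rho^0(p)}.\label{f:inv}
\end{gather}
The Hessians $D^2\rho(\xi)$ and $D^2\rho^0(p)$ are positive semidefinite, with kernels $\R\xi$ and $\R p$ respectively. Finally, $K$ is strictly convex, so each point of $\partial K$ is an extreme point of $\conv Z$ and therefore belongs to $Z$. Thus
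\begin{equation}\label{f:Z}
\partial K\subseteq Z\subseteq K .
\end{equation}

\subsection{The distance function}
Let $\Lz$ be the set of functions $u\colon\R^n\to\R$ that vanish outside $\Omega$ and satisfy
\begin{equation}\label{f:lip}
u(x)-u(z)\leq\rho^0(x-z)\qquad\forall x,z\in\R^n.
\end{equation}
Up to the choice of a representative, these are exactly the functions $u\in\W$ with $Du\in K$ a.e. Indeed, a Lipschitz function vanishing outside $\Omega$ lies in $\W$, and \eqref{f:lip} gives $\ps{Du}{p}\leq\rho^0(p)$ for all $p$, that is, $Du\in K$. Conversely, if $u\in\W$ and $Du\in K$ a.e., the mollifications of $u$ have gradient in $K$ and so satisfy \eqref{f:lip}. Their limit satisfies \eqref{f:lip} and vanishes outside $\overline\Omega$, hence also on $\partial\Omega$.

The Minkowski distance and the inradius are
\[
d(x):=\min_{y\in\R^n\setminus\Omega}\rho^0(x-y)\quad(x\in\R^n),\qquad \rO:=\max d .
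\]
For $x\in\Omega$ we have $d(x)>0$, and the set $\Pi(x)$ of points $y$ attaining the minimum is contained in $\partial\Omega$. These points are the \emph{projections} of $x$. The triangle inequality gives $d\in\Lz$. Taking $z\in\Pi(x)$ in \eqref{f:lip} shows that $u\leq d$ for all $u\in\Lz$. By Rademacher's theorem, the singular set $\Sigma\subset\Omega$ of $d$ has measure zero.

The anisotropic inward normal $N(y):=D\rho(\nu(y))$ is a $C^1$ vector field on $\partial\Omega$, with
\begin{equation}\label{f:N}
\rho^0(N)=1,\qquad \ps{N}{\nu}=\rho(\nu)>0,\qquad D\rho^0(N)=\nu/\rho(\nu).
\end{equation}
Its differential $DN(y)=D^2\rho(\nu(y))\,D\nu(y)$ is the product of two symmetric operators on $T_y$, the first of which is positive definite. Hence $-DN(y)\colon T_y\to T_y$ has real eigenvalues $\kappa_1(y),\dots,\kappa_{n-1}(y)$. These are the anisotropic principal curvatures used in \cite{CM}. We set
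\[
H(y):=\frac1{n-1}\sum_{i=1}^{n-1}\kappa_i(y),\qquad H_0:=\min_{\partial\Omega}H .
\]

\begin{Lemma}\label{l:d}
Let $x\in\Omega$ and $y\in\Pi(x)$.
\begin{itemize}
\item[(i)] $x=y+d(x)N(y)$.
\item[(ii)] If $x\notin\Sigma$, then $Dd(x)=D\rho^0(x-y)\in\partial K$ and $\Pi(x)=\{y\}$.
\item[(iii)] If $x\in\Sigma$, then $d(z)<d(x)+\rho^0(z-x)$ for every $z\neq x$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Since $y$ minimizes $\rho^0(x-\cdot)$ on $\R^n\setminus\Omega$, the non-zero vector $D\rho^0(x-y)$ is a positive multiple of $\nu(y)$. Apply the $0$-homogeneous map $D\rho$ and use \eqref{f:inv}.

(ii) We have $d\leq\rho^0(\cdot-y)$, with equality at $x$. Hence $Dd(x)=D\rho^0(x-y)$, which lies in $\partial K$ by \eqref{f:unit}. Then \eqref{f:inv} gives $y=x-d(x)D\rho(Dd(x))$, so $y$ is determined by $x$.

(iii) For every $x'\in\R^n$,
\[
d(z)-\rho^0(z-x')\leq d(x')\leq\rho^0(x'-y).
\]
Both bounds are $C^1$ functions of $x'$ near $x$. If $d(z)=d(x)+\rho^0(z-x)$, they agree at $x'=x$, and so $d$ is differentiable at $x$.
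\end{proof}

\section{Existence}\label{s:exis}

The growth condition is expressed through the function
\[
c(t,r):=\int_0^r(1-ts)^{n-1}\,ds ,
\]
which equals $\frac{1-(1-tr)^n}{nt}$ for $t\neq0$ and $r$ for $t=0$. We first show that the curvature limits the length of a minimizing segment.

\begin{Lemma}\label{l:curv}
If $y\in\partial\Omega$, $t>0$ and $d(y+tN(y))=t$, then $t\kappa_i(y)\leq1$ for every $i$. In particular, $\rO H_0\leq1$.
\end{Lemma}

\begin{proof}
Put $x:=y+tN(y)$. Choose $e\in T_y\setminus\{0\}$ with $DN(y)e=-\kappa_i(y)e$, and a $C^2$ curve $\gamma$ in $\partial\Omega$ with $\gamma(0)=y$ and $\gamma'(0)=e$. The function $G(s):=\rho^0(x-\gamma(s))$ has a minimum at $s=0$. By \eqref{f:N}, the vector $D\rho^0(tN(\gamma(s)))$ is orthogonal to $\gamma'(s)$, so
\[
G'(s)=\ps{D\rho^0(tN(\gamma(s)))-D\rho^0(x-\gamma(s))}{\gamma'(s)}.
\]
The first entry of this scalar product vanishes at $s=0$. Therefore
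\[
0\leq G''(0)=(1-t\kappa_i(y))\,\ps{D^2\rho^0(tN(y))\,e}{e}.
\]
The last factor is positive because $e$ is not parallel to $N(y)$, and this proves the first claim. For the second, take as $y$ a projection of a maximum point of $d$ and use Lemma~\ref{l:d}(i).
\end{proof}

It follows that $1-H_0s>0$ for $0\leq s<\rO$. Hence the weight $w(x):=c(H_0,\rO-d(x))$ satisfies
\begin{equation}\label{f:w}
0\leq w(x)<c(H_0,\rO)\leq c(H^*,\rO)\qquad\forall x\in\Omega,\ \forall H^*\leq H_0 .
\end{equation}

\begin{Proposition}\label{p:poinc}
For every $u\in\W$,
\begin{equation}\label{f:poinc}
\int_\Omega(u-d)^+\,dx\leq\int_\Omega w\,(\rho(Du)-1)^+\,dx .
\end{equation}
\end{Proposition}

\begin{proof}
We first reduce integrals over $\Omega$ to integrals along segments. Let
\[
\Phi(y,t):=y+tN(y),\qquad E:=\{(y,t)\in\partial\Omega\times(0,+\infty);\ d(\Phi(y,t))=t\}.
\]
The set $E$ is Borel and $\Phi(E)\subseteq\Omega$. The function $t\mapsto t-d(\Phi(y,t))$ is continuous, vanishes at $0$, and is non-decreasing by \eqref{f:lip}. So the section of $E$ over $y$ is an interval $(0,\tau(y)]$, with $0\leq\tau(y)\leq\rO$. By Lemma~\ref{l:d}(i), the preimages in $E$ of a point $x\in\Omega$ are the pairs $(y,d(x))$ with $y\in\Pi(x)$. By Lemma~\ref{l:d}(ii), almost every $x\in\Omega$ has exactly one.

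The differential of $\Phi$ acts on $T_y$ as $I+tDN(y)$, and $\partial_t\Phi=N(y)$ has normal component $\rho(\nu(y))$. By Lemma~\ref{l:curv}, the Jacobian of $\Phi$ on $E$ is therefore $\rho(\nu(y))\,j_y(t)$, where
\[
j_y(t):=\prod_{i=1}^{n-1}(1-t\kappa_i(y)).
\]
Thus \eqref{f:area} gives, for every Borel function $\varphi\geq0$,
\begin{equation}\label{f:cv}
\int_\Omega\varphi\,dx=\int_{\partial\Omega}\rho(\nu(y))\int_0^{\tau(y)}\varphi(\Phi(y,t))\,j_y(t)\,dt\,d\mathcal H^{n-1}(y).
\end{equation}

Next, fix $y\in\partial\Omega$ and let $0\leq s\leq t\leq\tau(y)$. For $\kappa=\kappa_i(y)$ we have
\[
0\leq1-t\kappa\leq1-t\kappa+s(t-s)\kappa^2=(1-s\kappa)\,(1-(t-s)\kappa),
\]
and both factors on the right are non-negative by Lemma~\ref{l:curv}. Multiplying over $i$ and using the arithmetic--geometric mean inequality, we get
\[
j_y(t)\leq j_y(s)\,j_y(t-s)\leq j_y(s)\,(1-(t-s)H_0)^{n-1}.
\]
Since $\tau(y)\leq\rO$ and $d(\Phi(y,s))=s$, integration in $t$ yields
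\begin{equation}\label{f:tail}
\int_s^{\tau(y)}j_y(t)\,dt\leq j_y(s)\,c(H_0,\rO-s)=j_y(s)\,w(\Phi(y,s)).
\end{equation}

Both sides of \eqref{f:poinc} are continuous in $\W$, so we may assume that $u\in C_c^\infty(\Omega)$. Put $q:=(\rho(Du)-1)^+$. Since $u(y)=0$ and $\rho^0(N(y))=1$, for $0\leq t\leq\tau(y)$ we have
\[
(u-d)(\Phi(y,t))=\int_0^t\big[\ps{Du(\Phi(y,s))}{N(y)}-1\big]\,ds\leq\int_0^tq(\Phi(y,s))\,ds .
\]
The right-hand side is non-negative, so it also bounds $(u-d)^+$. By Fubini's theorem and \eqref{f:tail},
\[
\int_0^{\tau(y)}(u-d)^+(\Phi(y,t))\,j_y(t)\,dt\leq\int_0^{\tau(y)}(wq)(\Phi(y,s))\,j_y(s)\,ds .
\]
Multiply by $\rho(\nu(y))$, integrate over $\partial\Omega$, and apply \eqref{f:cv} to both sides.
\end{proof}

\begin{Theorem}\label{t:exis}
Assume (H1), (H2) and
\begin{itemize}
\item[(H3)] $c(H^*,\rO)\,\|f\|_\infty\leq\Lambda$ for some $H^*\leq H_0$.
\end{itemize}
Then $d$ minimizes $J$ in $\W$. A function $u$ is a minimizer if and only if
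\begin{equation}\label{f:char}
u\in\Lz,\qquad h(Du)=0\ \text{ a.e.\ in }\Omega,\qquad u=d\ \text{ on }\spt(f).
\end{equation}
\end{Theorem}

\begin{proof}
Let $u\in\W$, and set
\[
R:=h(Du)-\|f\|_\infty\,w\,(\rho(Du)-1)^+ .
\]
Where $Du\in K$ we have $R=h(Du)\geq0$. Where $Du\notin K$ we have $R>0$. This follows from \eqref{f:Lambda}, (H3) and \eqref{f:w} if $\|f\|_\infty>0$, and from $Z\subseteq K$ if $\|f\|_\infty=0$.

By Lemma~\ref{l:d}(ii) and \eqref{f:Z}, $h(Dd)=0$ a.e.\ in $\Omega$. Hence Proposition~\ref{p:poinc} gives
\begin{equation}\label{f:key}
\begin{split}
J(u)-J(d)&=\int_\Omega\big[h(Du)-f(u-d)^++f(d-u)^+\big]\,dx\\
&\geq\int_\Omega\big[R+f(d-u)^+\big]\,dx\geq0,
\end{split}
\end{equation}
so $d$ is a minimizer. If $J(u)=J(d)$, then $R=0$ and $f(d-u)^+=0$ a.e. The first equality forces $Du\in K$ and $h(Du)=0$ a.e., so that $u\in\Lz$ and $u\leq d$. The second says that $f=0$ a.e.\ in the open set $\{u<d\}$, which is therefore disjoint from $\spt(f)$. Conversely, \eqref{f:char} implies $J(u)=-\int_\Omega fd\,dx=J(d)$.
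\end{proof}

\section{Uniqueness}\label{s:uni}

We can now prove the theorem of Crasta and Malusa.

\begin{Theorem}\label{t:uni}
Let $\Omega\subset\R^n$ be a nonempty, bounded, connected open set of class $C^2$, let $f\in L^\infty(\Omega)$ be non-negative, and assume (H1)--(H3). Then $J$ has $d$ as its only minimizer in $\W$ if and only if $\Sigma\subseteq\spt(f)$.
\end{Theorem}

Each implication rests on one lemma.

\begin{Lemma}\label{l:max}
If $u\in\Lz$ and $u=d$ on $\Sigma$, then $u=d$ everywhere.
\end{Lemma}

\begin{proof}
Fix $\theta\in(0,1)$, and let $x$ be a maximum point of $d-\theta u$ in $\overline\Omega$. Suppose that $x\in\Omega\setminus\Sigma$, and put $p:=x-y$ with $y\in\Pi(x)$. For small $t>0$, maximality and \eqref{f:lip} give
\[
d(x+tp)-d(x)\leq\theta\,[u(x+tp)-u(x)]\leq\theta\,t\,\rho^0(p).
\]
Hence $\ps{Dd(x)}{p}\leq\theta\rho^0(p)$. This is impossible, since by Lemma~\ref{l:d}(ii)
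\[
\ps{Dd(x)}{p}=\ps{D\rho^0(p)}{p}=\rho^0(p)>0 .
\]
So $x\in\Sigma\cup\partial\Omega$, where $u=d$. Consequently $d-\theta u\leq(1-\theta)\,d(x)\leq(1-\theta)\,\rO$ in $\overline\Omega$. Letting $\theta\to1$ we obtain $d\leq u$, and the opposite inequality always holds.
\end{proof}

\begin{Lemma}\label{l:dent}
Let $x_0\in\Sigma$, and let $B\subset\Omega$ be an open ball centered at $x_0$. For all small $\varepsilon>0$, the function
\[
u_\varepsilon(x):=\min\{d(x),\ d(x_0)-\varepsilon+\rho^0(x-x_0)\}
\]
belongs to $\Lz$ and satisfies
\[
u_\varepsilon=d\ \text{ outside }B,\qquad d-\varepsilon\leq u_\varepsilon\leq d,\qquad u_\varepsilon(x_0)=d(x_0)-\varepsilon .
\]
Moreover, $Du_\varepsilon\in\partial K$ a.e.\ in $\Omega$.
\end{Lemma}

\begin{proof}
The continuous function $\psi(x):=d(x_0)+\rho^0(x-x_0)-d(x)$ vanishes at $x_0$, is positive elsewhere by Lemma~\ref{l:d}(iii), and tends to $+\infty$ at infinity. So it has a positive minimum $m$ on $\R^n\setminus B$. Since $u_\varepsilon=d-(\varepsilon-\psi)^+$, the three displayed properties hold for $0<\varepsilon\leq m$.

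As the minimum of two functions satisfying \eqref{f:lip}, $u_\varepsilon$ satisfies \eqref{f:lip} too. At almost every $x\in\Omega$ its gradient equals either $Dd(x)$ or $D\rho^0(x-x_0)$, and both lie in $\partial K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uni}]
By Theorem~\ref{t:exis}, $d$ is a minimizer, and every minimizer $u$ belongs to $\Lz$ and equals $d$ on $\spt(f)$. If $\Sigma\subseteq\spt(f)$, then $u=d$ by Lemma~\ref{l:max}.

Otherwise, take $x_0\in\Sigma\setminus\spt(f)$ and a ball $B\subset\Omega\setminus\spt(f)$ centered at $x_0$. By \eqref{f:Z}, the functions $u_\varepsilon$ of Lemma~\ref{l:dent} satisfy \eqref{f:char}. They are therefore minimizers, and they differ from $d$ at $x_0$.
\end{proof}

\begin{Remark}
Lemmas~\ref{l:max} and~\ref{l:dent} rely only on parts (ii) and (iii) of Lemma~\ref{l:d}, where the smoothness of $\partial\Omega$ plays no role. So, for any bounded open set $\Omega$ and any non-negative $f\in L^1(\Omega)$, $d$ is the only maximizer of $\int_\Omega fu\,dx$ in $\Lz$ if and only if $\Sigma\subseteq\spt(f)$. Compare the criterion in terms of endpoints of rays in \cite{CM12}.
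\end{Remark}

\section{Extensions}\label{s:ext}

Since Proposition~\ref{p:poinc} does not involve $f$ and the perturbation in Lemma~\ref{l:dent} is uniformly small, the proof also applies to
\[
J_g(u):=\int_\Omega[h(Du)-g(x,u)]\,dx,\qquad u\in\W,
\]
under the following assumption:
\begin{itemize}
\item[(H4)] $g\colon\Omega\times\R\to\R$ is measurable in $x$, non-decreasing and $L$-Lipschitz in the second variable, and $g(\cdot,0)\in L^1(\Omega)$.
\end{itemize}
The minimality of $d$ and a sufficient condition for uniqueness are given in \cite[Theorems~5.1 and~5.3]{CM}. To state an exact condition, we define
\[
g_\varepsilon(x):=g(x,d(x))-g(x,d(x)-\varepsilon),\qquad S_g:=\bigcap_{\varepsilon>0}\spt(g_\varepsilon).
\]
When $g(x,u)=f(x)u$, the set $S_g$ is $\spt(f)$.

\begin{Theorem}
Assume (H1), (H2), (H4), and $c(H^*,\rO)\,L\leq\Lambda$ for some $H^*\leq H_0$. Then $d$ minimizes $J_g$ in $\W$, and it is the only minimizer if and only if $\Sigma\subseteq S_g$.
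\end{Theorem}

\begin{proof}
By (H4),
\[
g(x,u)-g(x,d)\leq L\,(u-d)^+-[g(x,d)-g(x,u)]^+ .
\]
We can thus repeat \eqref{f:key} with $L$ in place of $\|f\|_\infty$ and $[g(x,d)-g(x,u)]^+$ in place of $f(d-u)^+$. It follows that $d$ is a minimizer, and that the minimizers are exactly the functions $u\in\Lz$ with $h(Du)=0$ and $g(x,u)=g(x,d)$ a.e.\ in $\Omega$.

Let $u$ be a minimizer, and suppose that $u(x_0)<d(x_0)$. For some $\varepsilon>0$ we have $u\leq d-\varepsilon$ near $x_0$. By monotonicity $g_\varepsilon=0$ a.e.\ near $x_0$, and so $x_0\notin S_g$. Hence $u=d$ on $S_g$, and Lemma~\ref{l:max} gives uniqueness when $\Sigma\subseteq S_g$.

Conversely, let $x_0\in\Sigma\setminus S_g$. There are $\delta>0$ and a ball $B\subset\Omega$ centered at $x_0$ such that $g_\delta=0$ a.e.\ in $B$. For small $\varepsilon\leq\delta$, the function $u_\varepsilon$ of Lemma~\ref{l:dent} satisfies $h(Du_\varepsilon)=0$ and $g(x,u_\varepsilon)=g(x,d)$ a.e.\ in $\Omega$. It is therefore a second minimizer.
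\end{proof}

\end{document}
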